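\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{coro}{Corollary}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\gL}{\mathfrak L}
\newcommand{\wh}{\widehat}
\newcommand{\oW}{\overline W}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Euler products and the Novikov torsion]
{Euler products of gradient flows\\ and the values of the Novikov torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kupka--Smale gradient of a Morse form on a closed manifold $M$ has a
torsion in the Whitehead group of the Novikov ring of $\pi_1(M)$.
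Pajitnov and Sch\"utz computed its logarithm and its Dennis trace.
We compute the torsion itself: it is an Euler product over the prime
closed orbits. It is represented by a Witt vector supported in a finitely
generated semigroup, and all such vectors occur if and only if
$\dim M\ge4$. In particular, every integral power series with constant
term $1$ is the zeta function of a gradient on $S^1\times S^3$, and
Novikov's exponential growth conjecture fails for smooth transverse
gradients.
\end{abstract}
\maketitle

\section*{Introduction}

The Lefschetz zeta function of a diffeomorphism \cite{Sm} can be written
in two ways. It is a product over the periodic orbits, and it is an
alternating product of determinants. For the gradient flow of a
circle-valued Morse map the determinants are replaced by a torsion
involving the Novikov complex. This was discovered by M.~Hutchings and
Y.-J.~Lee \cite{HL} and by A.~Pajitnov \cite{P2}, with abelian
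coefficients.

Over the group ring of the fundamental group, a closed orbit determines
only a conjugacy class, and conjugacy classes cannot be multiplied.
Pajitnov \cite{P1} therefore introduced a logarithm $\gL$ on the
Whitehead group of the Novikov ring. For $C^0$-generic gradients of
circle-valued maps he identified the logarithm of the torsion with a
series counting closed orbits. D.~Sch\"utz extended this theorem to closed
1-forms \cite{S1} and then to all transverse gradients \cite{S2}. He also
replaced the logarithm by the Dennis trace, following R.~Geoghegan and
A.~Nicas \cite{GN}.

These theorems leave two questions. The first, raised in
\cite[\S\S6.4, 6.5]{P1}, is whether the torsion contains something that the
closed orbits do not see. The relevant subgroup of $K_1$ was studied in
\cite{PR} and described by generators and relations in \cite{Sh}; the
question concerns the kernel of $\gL$ on it. The second question is which
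values the torsion takes. Sch\"utz \cite{S3} showed that every Witt vector
can be \emph{approximated} by torsions if the dimension is at least $6$
and the cohomology class is controlled 1-connected.

In the present paper we answer the first question in all dimensions and
the second in all dimensions $\ge4$, with no hypothesis on the fundamental
group or on the non-zero cohomology class. We also show that the answer to
the second question is different in lower dimensions.

\emph{Remarks on the terminology.} Manifolds, forms and vector fields are
$C^\infty$ unless stated otherwise. Whitehead groups are written
multiplicatively. Throughout, $M$ is a closed connected $n$-manifold,
$G=\pi_1(M)$, and $\xi:G\to\R$ is a non-zero homomorphism, regarded also
as a de Rham class.

\subsection{The torsion of a gradient and its closed orbits}

\subsubsection{Novikov rings and Witt vectors}
Put $\deg g=-\xi(g)$. The \emph{Novikov ring} $\wh\Lambda$ consists of the
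sums $\sum n_gg$, $n_g\in\Z$, that have finitely many terms of degree
$\le C$ for each $C$. A \emph{Witt vector} is an element $1-x$, where all
terms of $x$ have positive degree. Witt vectors form a group $W$. Its image
in $K_1(\wh\Lambda)/\pm G$ is denoted by $\oW$, and the class of $w\in W$
by $[w]$.

Let $\Gamma_+$ be the set of conjugacy classes of positive degree, and let
$\wh{\Z\Gamma}_+\subset\wh{\Q\Gamma}_+$ be the groups of formal sums of such
classes with the same finiteness condition. Write $\{g\}$ for the class of
$g$, extend this notation linearly, and put
\[
\Log(1-x)=-\sum_{m\ge1}\frac{\{x^m\}}m .
\]
This map induces a homomorphism $\gL:\oW\to\wh{\Q\Gamma}_+$; see \cite{P1}
for integral $\xi$ and \cite[\S3.2]{S1} in general.

For a finite set $S\subset G$ of elements of positive degree, let
$W_S\subset W$ be the subgroup of those $1-x$ for which $x$ is supported on
products of elements of $S$. We call an element of $\oW$ \emph{tame} if it
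has a representative in some $W_S$. For $G=\Z$ all elements are tame.

\subsubsection{Gradients}
Let $\omega$ be a Morse form in the class $\xi$. As in \cite{P1}, an
\emph{$\omega$-gradient} is a gradient-like field $v$ in the sense of
\cite[\S3]{Mi}. Thus $\omega(v)>0$ outside the zeros of $\omega$, and near
each zero there are coordinates $(a,b)$ with $\omega=d(|b|^2-|a|^2)$ and
$v=(-a,b)$. We call $v$ \emph{Kupka--Smale} if its closed orbits are
hyperbolic and the stable and unstable manifolds of its zeros meet
transversally. Such a field has a Novikov complex $C_*(\omega,v)$.
Intersecting the simplices of a generic smooth triangulation with the
unstable manifolds gives a chain map
\[
\varphi(v):\wh\Lambda\otimes_{\Z G}C^\Delta_*(\widetilde M)\to C_*(\omega,v).
\]

\subsubsection{Closed orbits}
A closed orbit $\gamma$ of $-v$ has a class $\{\gamma\}\in\Gamma_+$, a
multiplicity $m(\gamma)$ and a sign
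$\varepsilon(\gamma)=\operatorname{sign}\det(1-P_\gamma)$, where $P_\gamma$
is the linearized Poincar\'e map. There are finitely many closed orbits of
degree $\le C$ for each $C$ \cite{Hu}. The \emph{eta function} is
\[
\eta(-v)=\sum_\gamma\frac{\varepsilon(\gamma)}{m(\gamma)}\{\gamma\}
\in\wh{\Q\Gamma}_+ .
\]
We shall use the following extension of the main theorem of \cite{P1}.

\begin{theo}[Sch\"utz {\cite[Theorem 1.1 and the end of \S1]{S2}}]
\label{t:schutz}
For every Kupka--Smale $\omega$-gradient $v$, the map $\varphi(v)$ is a
chain homotopy equivalence. Its torsion $\tau(v)$ lies in $\oW$, and
$\gL(\tau(v))=\eta(-v)$.
\end{theo}

Now let $\gamma$ be \emph{prime}, that is, $m(\gamma)=1$. Choose
$g_\gamma\in\{\gamma\}$. Let $\ind\gamma$ be the number of eigenvalues of
$P_\gamma$ outside the unit circle. Put $\Delta(\gamma)=1$ if the number of
real eigenvalues $<-1$ is even, and $\Delta(\gamma)=-1$ otherwise. Define
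the \emph{Euler product}
\begin{equation}\label{f:euler}
Z(-v)=\Big[\prod_{\gamma\text{ prime}}
\big(1-\Delta(\gamma)g_\gamma\big)^{(-1)^{\ind\gamma+1}}\Big]\in\oW .
\end{equation}
We show in Section \ref{s:witt} that it depends neither on the order of the
factors nor on the choice of the $g_\gamma$.

\begin{main}
Let $M$ be a closed connected $n$-manifold and $\xi\in H^1(M;\R)$ a non-zero
class.
\begin{enumerate}
\item For every Morse form in the class $\xi$ and every Kupka--Smale
gradient $v$ of it,
\[
\tau(v)=Z(-v)\quad\text{in }K_1(\wh\Lambda)/\pm G .
\]
\item The element $\tau(v)$ is tame.
\item If $n\ge4$, every tame element of $\oW$ equals $\tau(v)$ for some
Kupka--Smale gradient $v$ of some Morse form in the class $\xi$.
\item If $n\le3$, there are tame elements that are not of this form.
\end{enumerate}
\end{main}

\subsubsection{Exponential growth}
Let $f:M\to S^1$ be a Morse map, $\xi=f_*$, and let $v$ be a Kupka--Smale
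gradient of $f$. Put
\[
L_k(v)=\sum_{\deg\gamma=k}\varepsilon(\gamma)\frac k{m(\gamma)},
\qquad
\zeta_L(-v)=\exp\sum_{k\ge1}L_k(v)\frac{t^k}k .
\]
The homomorphism $g\mapsto t^{\deg g}$ turns the matrix entries of the
Novikov differential into Laurent series, the \emph{incidence
coefficients}. In its initial form, Novikov's exponential growth conjecture
says that they have positive radius of convergence for every transverse
gradient; see \cite[Chapter 1]{P3} for its different versions.
D.~Burghelea and S.~Haller \cite[\S8.2]{BH} conjectured exponential growth
also for the count of closed orbits. For $C^0$-generic gradients all these
series are rational \cite{P2,P3}, and the radius of convergence can be
arbitrarily small \cite[Appendix 2]{P4}.

\begin{coro}
Let $n\ge4$ and let $\xi:G\to\Z$ be onto. Every series in $1+t\Z[[t]]$
equals $\zeta_L(-v)$ for a Kupka--Smale gradient $v$ of a Morse map in the
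class $\xi$. If the infinite cyclic covering has finite-dimensional rational
homology, for instance if $M=S^1\times S^3$, then some such gradient has an
incidence coefficient with radius of convergence zero.
\end{coro}

The gradients that we construct are neither generic nor analytic. The
versions of the conjecture that impose one of these conditions are not
addressed here.

\subsubsection{Main lines of the proof}
It is shown in \cite[Theorem 3.1]{P1}, for rational coefficients, that a
Witt vector with zero logarithm is a \emph{limit} of products of
commutators; see \cite[Lemma 1.16]{DKNP} for a related integral statement.
Since $G$ is finitely generated, a \emph{fixed} number of commutators is
enough (Section \ref{s:witt}). The device is the one used by Serre to show
that the commutator subgroup of a finitely generated pro-$p$ group is
closed. Together with Theorem \ref{t:schutz} it gives part (1).

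Part (3) rests on a four-dimensional flow with one zero $p$ and two
horseshoes (Section \ref{s:model}). The first horseshoe records a word in
one coordinate, and the second erases it, as in reversible computing
\cite{Be}. This produces, for every word, an arc of trajectories homoclinic
to $p$. An arbitrarily small perturbation turns such an arc into any finite
number of closed orbits with prescribed signs $\Delta$. The birth of closed
orbits from homoclinic ones was studied in Morse--Novikov theory in
\cite{Hu,LM}, and obtaining fast growth by perturbing a degenerate system is
familiar from \cite{Ka}. Here the perturbations have widely separated sizes
and do not interact, so all the closed orbits can be listed.

Part (4) follows from the bound $|L_k(v)|\le(2k)^{Ck}$ for $n\le3$
(Section \ref{s:low}). We prove it by a semialgebraic approximation, in the
spirit of M.~Artin and B.~Mazur \cite{AM}.

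\section{Witt vectors and the kernel of $\gL$}\label{s:witt}

In this section $G$ is any group with generators $h_1,\dots,h_m$. Witt
vectors may have coefficients in $\Bbbk=\Z$ or $\Q$.

The map $\Log$ is a homomorphism, invariant under conjugation by $G$.
Indeed, extend the coefficients to $\R$ and consider the derivation
$Dg=(\deg g)g$. Since $\{xy\}=\{yx\}$, we have $D\Log w=\{w^{-1}Dw\}$. This
expression is additive in $w$, and $D$ is injective on sums of classes of
positive degree. Also $\Log$ is continuous for the filtration by degree, so
it takes convergent infinite products to sums.

Choose a representative $g_c$ in each $c\in\Gamma_+$. For
$\nu=\sum\nu_cc\in\wh{\Bbbk\Gamma}_+$ put
\[
\Pi(\nu)=\prod_c(1-g_c)^{\nu_c}.
\]
The factors are arranged by increasing degree, in a fixed order within each
degree. Fractional powers are given by the binomial series.

\begin{prop}\label{p:factor}
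Every Witt vector $w$ can be written as
\begin{equation}\label{f:factor}
w=\Pi(\nu)\prod_{i=1}^m h_ix_ih_i^{-1}x_i^{-1}
\end{equation}
with Witt vectors $x_1,\dots,x_m$ and $\nu\in\wh{\Bbbk\Gamma}_+$.
If $\Log w=0$, then $\nu=0$.
\end{prop}

\begin{proof}
Let $E$ be the additive semigroup generated by the degrees of the terms of
$w-1$. It has finitely many elements below any bound. We start with $\nu=0$,
$x_i=1$ and correct them in each degree $e\in E$ in turn.

Suppose that the two sides of \eqref{f:factor} agree in degrees $<e$, and
let $b$ be the degree $e$ part of the left side minus the right side. It
lies in the free $\Bbbk$-module $V$ on the elements of degree $e$, on which
$G$ acts by conjugation. The kernel of $y\mapsto\{y\}$ on $V$ is $IV$, where
$I$ is the augmentation ideal. As a right ideal, $I$ is generated by the
$h_i-1$. Hence
\[
b=-\sum_{\deg c=e}n_cg_c+\sum_{i=1}^m(h_iy_ih_i^{-1}-y_i),
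\qquad y_i\in V,
\]
with finitely many non-zero $n_c\in\Bbbk$. Replace $\nu$ by $\nu+\sum n_cc$
and $x_i$ by $x_i+y_i$. The right side of \eqref{f:factor} changes by $b$
plus terms whose degrees belong to $E$ and exceed $e$. The process
converges and gives \eqref{f:factor}.

Finally, $\Log w=\sum\nu_c\Log(1-g_c)$. If $\nu\ne0$, the lowest degree part
of this sum is that of $-\nu$, so the sum is not zero.
\end{proof}

\begin{theo}\label{t:inj}
The homomorphism $\gL:\oW\to\wh{\Q\Gamma}_+$ is injective, and
$\nu\mapsto[\Pi(\nu)]$ is an isomorphism $\wh{\Z\Gamma}_+\to\oW$.
\end{theo}

\begin{proof}
Commutators vanish in $K_1$, so $\nu\mapsto[\Pi(\nu)]$ is onto by
Proposition \ref{p:factor}. Its composition with $\gL$ is
$\nu\mapsto\sum\nu_c\Log(1-g_c)$, which is additive and injective. Both
assertions follow.
\end{proof}

Consequently the class of a convergent infinite product of Witt vectors is
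unchanged if the factors are reordered, or conjugated by arbitrary elements
of $G$. In particular \eqref{f:euler} is well defined.

\section{A flow with prescribed closed orbits}\label{s:model}

Fix $r\ge1$ and elements $g_i,g_i'\in G$ of positive degree, $1\le i\le r$.
Let $\theta_i,\theta'_i\in\{\pm1\}$ be the values of the orientation
character of $M$ on them. For a word $u=i_1\dots i_k$ in the letters
$1,\dots,r$ put
\begin{equation}\label{f:gu}
g_u=g_{i_1}\cdots g_{i_k}\,g'_{i_k}\cdots g'_{i_1}.
\end{equation}
We construct a vector field $X$, which will play the role of $-v$, on an open
four-dimensional handlebody $U$.

\subsection{Blocks and handles}
Put $R=3r+3$, $\delta=1/(4R)$, and
\[
\alpha_i(x)=3i+\theta_ix/R,\qquad
\alpha'_i(x)=3i+\theta'_ix/R,\qquad
\beta_i(y)=3i+y/R .
\]
Each of these maps sends $[-R,R]$ onto $[3i-1,3i+1]\subset[2,R-2]$. Fix a
smooth function $\psi:\R\to[0,R]$ that equals $0$ for $|x|\le1/4$ and $R$
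for $|x|\ge1/2$. Let $\kappa_0,\kappa_1:\R\to[-\delta,\delta]$ be smooth
functions, to be chosen in Subsection \ref{su:orbits}.

Take two copies $B_1,B_2$ of $[-3R,3R]^3\times[0,1]$, with coordinates
$(x,y,z,s)$ and the field $X=\partial_s$. Their entrance faces are $s=0$ and
their exit faces are $s=1$. Take also the block
\[
B_0=\{|a_0|,|b_0|\le1,\ |a_1|,|b_1|\le3R\},\qquad
X=a_0\partial_{a_0}+a_1\partial_{a_1}-b_0\partial_{b_0}-b_1\partial_{b_1}.
\]
Its entrance face is $b_0=1$, its exit face is $a_0=1$, and its center is
denoted by $p$.

A \emph{handle} is a product $D\times[0,1]$, with $X$ the unit field along
the second factor. Its bottom is glued to a box $D$ in an exit face, and its
top is glued to an entrance face by an embedding of $D$. We attach the
following handles.
{\small
\[
\begin{array}{l|l|l|l}
 &\text{blocks}&\text{box }D&\text{embedding}\\ \hline
F_i&B_1\to B_1&|x-3i|\le1,\ |y|\le R,\ |z|\le1
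 &(\alpha_i^{-1}(x),\ \beta_i(y),\ z/2)\\
T&B_1\to B_2&|x|\le1,\ 3/2\le y\le R,\ |z|\le1
 &(x,\ y+\psi(x),\ z)\\
F_i'&B_2\to B_2&|x|\le R,\ |y-3i|\le1,\ |z|\le1
 &(\alpha'_i(x),\ \beta_i^{-1}(y),\ z/2)\\
\In&B_2\to B_0&|x|\le R,\ |y|\le1,\ |z|\le1/2
 &(a_0,a_1,b_1)=(z+\kappa_0(x),\,y+\kappa_1(x),\,x)\\
\Out&B_0\to B_1&|a_1|\le R,\ |b_0|\le1/2,\ |b_1|\le1
 &(x,y,z)=(a_1,\ b_1,\ -b_0)
\end{array}
\]}%
On each face the attaching regions are disjoint and lie in the interior. Let
$U$ be the interior of the union, with the smooth structure along the gluings
given by the flow.

Consider a trajectory that enters $\In$ at $(x,y,z)$, and put
$\rho=z+\kappa_0(x)$. It can stay in $U$ for all positive times only in two
cases. Either $\rho=y+\kappa_1(x)=0$, and it converges to $p$; or $\rho>0$,
and it goes through $\Out$ and enters $B_1$ at
\begin{equation}\label{f:pass}
\Big(\frac{y+\kappa_1(x)}\rho,\ \rho x,\ -\rho\Big).
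\end{equation}

The blocks together with $T$ and $\In$ form a contractible set. So
$\pi_1(U)$ is free on the loops through $F_i$, $F_i'$ and $\Out$. Map them to
$g_i$, $g_i'$ and $1$ respectively. The maps $T$ and \eqref{f:pass} have
Jacobian $1$, and the Jacobians of $F_i,F_i'$ have signs $\theta_i,\theta_i'$.
Thus this homomorphism $\pi_1(U)\to G$ respects the orientation characters.

\begin{lemm}\label{l:form}
The field $-X$ is a gradient of a Morse form on $U$ whose class is the
pull-back of $\xi$.
\end{lemm}

\begin{proof}
Let $c>0$ be such that $6c<\deg g_i$ and $6c<\deg g_i'$ for all $i$. Choose a
smooth function $\lambda:\R\to[0,5]$ equal to $0$ for $y\le1$ and to $5$ for
$y\ge3/2$. Put
\[
f=c(\lambda(y)-s)\text{ on }B_1,\qquad f=c(3-s)\text{ on }B_2,\qquad
f=c+c'(|b|^2-|a|^2)\text{ on }B_0,
\]
with $c'>0$ so small that $0<f<2c$ on $B_0$. Along each of $T$, $\In$, $\Out$
the value of $f$ at the bottom exceeds the value at the top. So $f$ extends
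over these handles with $Xf<0$. On $F_i$ there is a function decreasing along
$X$ that continues $f$ at the bottom and $f+\xi(g_i)$ at the top, because the
oscillation of $f$ on $B_1$ is $6c$. The same holds for $F_i'$. The
differentials of these functions form the required Morse form.
\end{proof}

Let $K$ be the set of points whose trajectories stay in $U$ for all times.

\begin{lemm}\label{l:compact}
The set $K$ is compact. On $K\cap(B_1\cup B_2)$ we have $|x|,|y|\le R-2$ and
$-\delta\le z\le0$. On $K\cap B_0$ we have
\begin{equation}\label{f:cone}
a_0,b_0\ge0,\quad a_0b_0\le\delta,\quad
|a_1|\le(R-2)a_0,\quad |b_1|\le(R-2)b_0 .
\end{equation}
\end{lemm}

\begin{proof}
A trajectory in $K$ that crosses $B_1$ or $B_2$ both enters and leaves
through handles. This gives $|x|,|y|\le R-2$. Follow it backwards. If it
never meets $\Out$, it goes through infinitely many handles $F_i$ or $F_i'$,
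so $z=0$. Otherwise $z=-2^{-l}b_0$ for some $l\ge0$, where $b_0$ is the
coordinate at the last passage through $\Out$. Here $b_0\ge0$, since the
trajectory either comes from $p$ or has entered $B_0$ with $b_0=1$. Thus
$z\le0$ in all cases.

It follows that $\rho\le\delta$ at every passage through $B_0$. During such a
passage $a_0b_0=\rho$, and the ratios $a_1/a_0$ and $b_1/b_0$ are constant.
They equal the values of $x$ at the next crossing of $B_1$ and at the previous
crossing of $B_2$. On the trajectories that tend to $p$ or come from $p$ we
have $a=0$ or $b=0$, and the other ratio is described in the same way. This
proves \eqref{f:cone}, and hence $z\ge-\delta$.

These bounds confine $K$ to a compact part of the interior of each box $D$.
In $F_i$ we have $|x-3i|\le1-2/R$, and in $F_i'$ we have $|y-3i|\le1-2/R$. In
$T$ we have $y\ge2$, since the trajectory came through some $F_i$, and
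$|x|\le1/2$, since $y+\psi(x)\le R-2$. In $\In$ we have $|y|\le1/4$. In
$\Out$ we have $|a_1|\le R-2$, $0\le b_0\le\delta$ and $|b_1|\le1/4$.
Moreover, the compact set \eqref{f:cone} meets $\partial B_0$ only in the
interiors of the two attaching regions. So $K$ lies in a compact subset of
$U$, and it is then closed.
\end{proof}

\subsection{Recording and erasing a word}
For $u=i_1\dots i_k$ put
\[
\alpha_u=\alpha_{i_1}\circ\dots\circ\alpha_{i_k},\qquad
\alpha'_u=\alpha'_{i_1}\circ\dots\circ\alpha'_{i_k},\qquad
\beta_u=\beta_{i_k}\circ\dots\circ\beta_{i_1}.
\]
The intervals $(-2,2)$ and $[3i-1,3i+1]$ are pairwise disjoint. Therefore the
intervals $\alpha'_u((-2,2))$, where $u$ runs over all words including the
empty one, are pairwise disjoint. So are the intervals $\beta_u((-2,2))$. Put
\[
J_u=\alpha'_u([-1/4,1/4]),\qquad A_u=\alpha_u\circ(\alpha'_u)^{-1}.
\]
The map $A_u$ is affine, with slope $\sigma_u=\pm1$. The \emph{route} $u$ is
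the sequence of handles $F_{i_1},\dots,F_{i_k},T,F'_{i_k},\dots,F'_{i_1}$.

\begin{lemm}\label{l:route}
Suppose that a trajectory leaves $\Out$ at $(x,y,z)$ and next enters $\In$ at
$(x^*,y^*,z^*)$. Then $x^*\in\alpha'_{u}([-1,1])$ for some word $u$, of length
$k$ say. If $x^*\in J_u$, the trajectory follows the route $u$, and
\begin{equation}\label{f:route}
(x^*,y^*,z^*)=(A_u^{-1}(x),\ y,\ 4^{-k}z).
\end{equation}
Conversely, if $k\ge1$, $x\in A_u(J_u)$ and $|y|,|z|\le1/4$, the trajectory of
$(x,y,z)$ follows the route $u$ and enters $\In$.
\end{lemm}

\begin{proof}
Let $\tilde u$ be the word formed by the handles $F_i$ that the trajectory
traverses. Let $u$ be the word formed by the handles $F'_i$, read backwards.
Let $t$ be the $x$-coordinate of the trajectory in $T$. Then
$|t|,|y|,|y^*|\le1$ and
\[
x=\alpha_{\tilde u}(t),\qquad x^*=\alpha'_u(t),\qquad
\beta_{\tilde u}(y)+\psi(t)=\beta_u(y^*).
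\]
If $x^*\in J_u$, then $\psi(t)=0$. The last equation forces $\tilde u=u$ and
$y^*=y$, which gives \eqref{f:route}. The converse is read off from the table.
\end{proof}

\subsection{Closed orbits}\label{su:orbits}
A closed orbit that misses $B_0$ uses only the handles $F_i$ or only the
handles $F_i'$. Its return map is affine with multipliers
$\pm R^k,\pm R^{-k},2^{-k}$, so it is hyperbolic, and each cyclic word gives at
most one orbit of each kind. These orbits do not depend on
$\kappa_0,\kappa_1$. Denote by $Z_0\in\oW$ the product \eqref{f:euler} taken
over them.

\begin{prop}\label{p:model}
Let $(u_j,\Delta_j)$, $j=1,2,\dots$, be a finite or infinite sequence of
non-empty words and signs, in which each word occurs finitely often. Then
$\kappa_0,\kappa_1$ can be chosen so that:
\begin{enumerate}
\item no trajectory is homoclinic to $p$;
\item the prime closed orbits meeting $B_0$ form a sequence $\gamma_j$, where
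$\gamma_j$ is hyperbolic, $\{\gamma_j\}=\{g_{u_j}\}$, $\ind\gamma_j=1$ and
$\Delta(\gamma_j)=\Delta_j$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Choice of the functions.} Let $k_j$ be the length of $u_j$. Choose
pairwise disjoint intervals $[q_j-4\ell_j,q_j+4\ell_j]\subset J_{u_j}$, and put
$I_j=[q_j-2\ell_j,q_j+2\ell_j]$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$
on $[-1,1]$ and to $0$ outside $(-2,2)$. Let $\varkappa:\R\to[0,\delta]$ be a
smooth function whose zero set is the closure of $\bigcup I_j$. Put
\[
\kappa_0(x)=-\varkappa(x)+\sum_j\delta_j\chi\Big(\frac{x-q_j}{\ell_j}\Big),
\qquad
\kappa_1(x)=\sum_j\mu_j(x-q_j)\chi\Big(\frac{x-q_j}{2\ell_j}\Big).
\]
We choose first the numbers $\mu_j\ne0$, with signs $\Delta_j\sigma_{u_j}$, and
then successively the numbers $\delta_j>0$. We take them so small that the
$j$-th summands have $C^j$-norm at most $2^{-j}\delta$, and that
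\begin{equation}\label{f:scales}
2R\delta_j<|\mu_j|\ell_j,\qquad
2\cdot4^{k_j}\delta_j<\delta_{j-1}\quad(\text{the latter for }j\ge2).
\end{equation}
Then $\kappa_0,\kappa_1$ are smooth and bounded by $\delta$. On $I_j$ we have
$0\le\kappa_0\le\delta_j$ and $\kappa_1=\mu_j(x-q_j)$.

\emph{Different scales do not interact.} Consider a closed orbit meeting $B_0$,
or a trajectory homoclinic to $p$. Let $(x_m,y_m,z_m)$ be the successive points
at which it enters $\In$, and put $\rho_m=z_m+\kappa_0(x_m)\ge0$. In the
homoclinic case $m=1,\dots,N$ and $\rho_N=0$; we then put $\rho_0=x_0=0$.

Since $z_m\le0$, we have $\kappa_0(x_m)\ge0$, so $x_m$ lies in the closure of
$\bigcup I_j$. By Lemma \ref{l:route} it also lies in some open interval
$\alpha'_u((-2,2))$, and this interval meets only finitely many $I_j$. Hence
$x_m\in I_j$ for some $j$, which we call the \emph{type} of $m$. By
\eqref{f:pass}, \eqref{f:route} and \eqref{f:cone},
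\begin{equation}\label{f:rec}
y_m=\rho_{m-1}x_{m-1},\qquad
\rho_m=\kappa_0(x_m)-4^{-k_j}\rho_{m-1},\qquad
|y_m+\kappa_1(x_m)|\le R\rho_m .
\end{equation}

Let $j$ be the least type that occurs. Then $\rho_m\le\delta_j$ for all $m$. If
$m$ has type $j$, then \eqref{f:rec} and \eqref{f:scales} give
\[
|\mu_j|\,|x_m-q_j|=|\kappa_1(x_m)|\le2R\delta_j<|\mu_j|\ell_j .
\]
So $\kappa_0(x_m)=\delta_j$ and $\rho_m>\delta_j/2$. In particular $m$ is not the
last index. If $m+1$ had a type $j'>j$, we would get
\[
\rho_{m+1}\le\delta_{j'}-4^{-k_{j'}}\delta_j/2<0
\]
by \eqref{f:scales}, which is impossible. Thus $m+1$ has type $j$ too, and so on
indefinitely. This proves (1). It also shows that on a closed orbit all indices
have the same type $j$, and $|x_m-q_j|<\ell_j$.

\emph{Each scale carries one orbit.} Fix $j$ and drop it from the notation for
$u,k,q,\ell,\mu$. On a closed orbit of type $j$ we have
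$\rho_m=\delta_j-4^{-k}\rho_{m-1}$. By periodicity $\rho_m$ equals the constant
$\rho=\delta_j/(1+4^{-k})$. Then $(x_m,y_m)$ is a periodic orbit of the affine
map
\[
H(x,y)=\Big(A_u^{-1}\Big(\frac{y+\mu(x-q)}\rho\Big),\ \rho x\Big).
\]
The linear part of $H$ has determinant $-\sigma_u$ and trace $\sigma_u\mu/\rho$.
The trace has sign $\Delta_j$ and modulus greater than $2R/\ell>2$. So one
eigenvalue has modulus $>1$ and sign $\Delta_j$, and the other has modulus $<1$.
Hence the only periodic point of $H$ is its fixed point, and there is at most one
prime orbit of type $j$.

The fixed point is given by $y=\rho x$ and $\mu(x-q)/\rho=A_u(x)-x$. For
$|x-q|\le\ell$ the right side of the last equation has modulus at most $2R$. At
$x=q\pm\ell$ the left side has opposite signs and modulus greater than $2R$. So
the solution satisfies $|x-q|<\ell$. By \eqref{f:pass} and Lemma \ref{l:route},
the trajectory through $(x,\rho x,-4^{-k}\rho)$ closes up after one passage along
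the route $u$. Its class is $\{g_u\}$.

Near this point the third component of the return map is
$z\mapsto-4^{-k}(z+\delta_j)$. The multipliers are therefore $-4^{-k}$ and the two
eigenvalues of $H$. This proves (2).
\end{proof}

\subsection{Extension to a closed manifold}
The next lemma uses a Lyapunov function near an isolated invariant set, as in
\cite{WY}.

\begin{lemm}\label{l:ext}
Let $U\subset M$ be open and let $\omega_U$ be a Morse form on $U$ in the class
$\xi|_U$, with a single zero $p$. Let $-X$ be an $\omega_U$-gradient. Suppose that
$X$ has a largest compact invariant set $K$, that its closed orbits are hyperbolic,
and that no trajectory is homoclinic to $p$. Then there are a Morse form $\omega$ on
$M$ in the class $\xi$ and a Kupka--Smale $\omega$-gradient $v$ such that $-v=X$
near $K$ and all closed orbits of $-v$ lie in $K$.
\end{lemm}

\begin{proof}
Let $N\subset U$ be a compact submanifold of codimension $0$ with $K\subset\Int N$.
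The trajectory of a point $x\in\partial N$ contains a point $x^*\in U\setminus N$.
Take a thin flow box, disjoint from $K$, around the arc from $x$ to $x^*$. There is
a function $h_x$ supported in this box with $Xh_x\le0$ on $N$ and $Xh_x(x)<0$.
Namely, multiply a transversal bump function by a compactly supported function of
time that increases only near $x^*$, outside $N$. A finite sum of such functions is
a function $h$ that vanishes near $K$ and satisfies $Xh\le0$ on $N$ and $Xh<0$ on
$\partial N$.

Extend $h|_N$ to $M$ so that its critical points outside $N$ are non-degenerate,
with distinct non-zero values. Extend $X|_N$ to a field $Y$ on $M$ such that $-Y$ is
gradient-like for $h$ outside $\Int N$. The function $h$ is constant on any closed
orbit of $Y$ and on any trajectory homoclinic to $p$. Such a trajectory therefore
lies in $N$, and hence in $K$.

We now achieve transversality by small changes of $Y$ outside $N$ that keep $Yh<0$,
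as in \cite[Theorem 5.2]{Mi}. First take the zeros $q$ with $h(q)<0$, in decreasing
order of $h(q)$. Change $Y$ just above $q$ so that a small sphere in the stable
manifold of $q$ becomes transverse to all unstable manifolds. Then take the zeros
with $h(q)>0$, in increasing order. Change $Y$ just below $q$ so that a small sphere
in the unstable manifold of $q$ becomes transverse to all stable manifolds. Since
$h$ does not increase along trajectories, at the end all trajectories that start at
a zero with $h>0$ are transverse intersections. So are all those that start at a zero
with $h\le0$ and end at a zero with $h<0$. There are no other trajectories joining
two zeros.

Finally, choose a closed form $\omega_1$ in the class $\xi$ that equals $\omega_U$
near $N$ and vanishes near the zeros of $Y$ outside $N$. For large $C$ the form
$\omega=\omega_1+C\,dh$ satisfies $\omega(Y)<0$ outside the zeros of $Y$. It equals
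$\omega_U$ near $p$ and $C\,dh$ near the other zeros. Put $v=-Y$.
\end{proof}

\section{Counting closed orbits in low dimensions}\label{s:low}

\begin{theo}\label{t:low}
Let $n=2$ or $3$, let $f:M\to S^1$ be a Morse map not homotopic to a constant, and
let $v$ be a Kupka--Smale gradient of $f$. There is a constant $C$ such that
$|L_k(v)|\le(2k)^{Ck}$ for all $k\ge1$.
\end{theo}

The number $L_k(v)$ is the fixed point index of $\Phi^k$, where $\Phi$ is the
partially defined return map of $-v$ on a regular level of $f$. We shall deform
$\Phi$ to a semialgebraic map without changing this index. We refer to \cite{BCR}
for semialgebraic geometry. A \emph{Nash manifold} below is a compact semialgebraic
$C^\infty$ submanifold of a Euclidean space; every closed curve or surface is
diffeomorphic to one. Constants in $O(\cdot)$ depend only on $f$ and $v$.

\subsection{A normal form for the return map}
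After a small change of $f$ that keeps $v$ a gradient, the critical values are
distinct.

\begin{lemm}
There are Nash manifolds $\Sigma_0,\dots,\Sigma_l=\Sigma_0$, identified with levels
of $f$, such that $\Phi=\Psi_l\circ\dots\circ\Psi_1$, where each $\Psi_j$ is of one of
two kinds.
\begin{enumerate}
\item[(a)] It is a semialgebraic $C^1$ diffeomorphism
$\Sigma_{j-1}\setminus S_j^+\to\Sigma_j\setminus S_j^-$. Either $S_j^\pm$ are both
empty, or they are the spheres of points flowing into and out of a critical point of
index $\lambda$; then $\dim S_j^+=n-1-\lambda$ and $\dim S_j^-=\lambda-1$.
\item[(b)] We have $\Sigma_{j-1}=\Sigma_j$, and $\Psi_j$ is the identity outside a
semialgebraic chart $(-2,2)^{n-1}$. In this chart $\Psi_j(x)=x+e(x)$, where $e$
vanishes for $|x|\ge1$ and is $\frac12$-Lipschitz in the maximum norm.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose regular levels separating the critical values. By \cite[\S3]{Mi}, each level is
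obtained from the preceding one by surgery along an embedding $\iota$ of
$S^{n-1-\lambda}\times D^\lambda$. The gluing is
$\iota(a,\theta b)\sim(\theta a,b)$, where $|a|=|b|=1$, and the descent map is the
tautological map to the surgered manifold.

A $C^1$ map of a compact semialgebraic manifold to a Nash manifold has semialgebraic
$C^1$ approximations: approximate by polynomials and apply the nearest point
retraction. So $\iota$ is isotopic to a Nash embedding, and we may choose the Nash model
of each level so that $\iota$ is Nash. The surgered manifold is then a compact
semialgebraic $C^2$ manifold, embedded in a Euclidean space by a semialgebraic partition
of unity, and the tautological map is semialgebraic.

Approximate the identification of the surgered manifold with the model of the next level
by a semialgebraic diffeomorphism. The descent map becomes a map of kind (a) followed by a
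diffeomorphism that is arbitrarily $C^1$-close to the identity. By a partition of unity,
the latter is a finite composition of maps of kind (b). If $f$ has no critical points,
apply only this last step to $\Phi$.
\end{proof}

\subsection{Deformation of the return map}
Fix $k$ and read the indices $j$ modulo $l$. A \emph{chain} is a finite sequence of points
with $x_j=\Psi_j(x_{j-1})$. Let $P\subset\bigsqcup\Sigma_j$ be the union of all chains with
at most $lk$ steps that start in a $0$-dimensional sphere $S^-_j$ or end in a
$0$-dimensional sphere $S_j^+$. It has $O(k)$ points.

For each factor $\Psi_j$ of kind (b), define $e'$ componentwise by McShane's extension
formula
\[
e'_i(x)=\min\Big\{\tfrac12\max(0,1-|x|),\
\min_y\big(e_i(y)+\tfrac12|x-y|\big)\Big\},
\]
where $y$ runs over the points of $P\cap\Sigma_{j-1}$ in the chart. The map $e'$ is
$\frac12$-Lipschitz, vanishes for $|x|\ge1$, and agrees with $e$ on $P$. Its graph is a
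Boolean combination of $O(k)$ linear inequalities. Replace $e$ by $(1-t)e+te'$,
$0\le t\le1$. The factors of kind (b) remain homeomorphisms. We obtain a homotopy $\Phi_t$
from $\Phi$ to a semialgebraic map $\Phi_1$.

\begin{lemm}\label{l:homotopy}
The set $\{(x,t):\Phi_t^k(x)=x\}$ is compact. Hence the fixed point index of $\Phi_1^k$
equals $L_k(v)$.
\end{lemm}

\begin{proof}
Consider a limit $(x_0,\dots,x_{lk}=x_0)$ of closed chains of the deformed maps, with
parameters tending to $t$. The factors and their inverses are continuous. So at each step
either the factor with parameter $t$ takes $x_{j-1}$ to $x_j$, or else $x_{j-1}\in S^+_j$
and $x_j\in S_j^-$. Call a step of the second sort a \emph{break}. We must show that there
are no breaks.

Otherwise there are two cyclically consecutive breaks, possibly equal, whose critical points
have indices $\lambda\le\lambda'$ in this order. Between them lies a deformed chain from a
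sphere $S^-$ to a sphere $S^+$. The dimensions of these spheres add up to
$n-2+\lambda-\lambda'\le1$, so one of the spheres has dimension $0$. The deformed factors are
injective and agree with the original ones on $P$. By induction from the $0$-dimensional end,
our chain is a chain of the original maps. It gives a trajectory of $-v$ from a zero of index
$\lambda$ to a zero of index $\lambda'\ge\lambda$, contrary to transversality.

The last assertion is the homotopy invariance of the index \cite[VII.5]{Do}.
\end{proof}

\subsection{Proof of Theorem \ref{t:low}}
Let $\pi$ be the nearest point retraction onto $\Sigma_0$. For a small vector $w$ of the
ambient space put $\Theta_w=\pi(\Phi_1^k+w)$. On a fixed relatively compact neighborhood of
the fixed set of $\Phi_1^k$, the index of $\Theta_w$ is $L_k(v)$.

The map $\Phi^k_1$ is smooth outside a semialgebraic set of dimension $<n-1$, and
$w\mapsto\Theta_w(x)$ is a submersion for each $x$. By Sard's theorem, for generic $w$ all
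fixed points of $\Theta_w$ lie outside that set and are non-degenerate. They form a discrete
semialgebraic set, hence a finite one, and their number is at least $|L_k(v)|$.

Record for each fixed point its chain $x_0,\dots,x_{lk}$, together with the chart coordinates
at the steps of kind (b), taken to be $0$ outside the chart. We get a finite subset of
$\R^{O(k)}$ given by a Boolean combination of $O(k^2)$ polynomial inequalities of degree
$O(1)$. A subset of $\R^N$ given by a Boolean combination of $s$ inequalities of degree
$\le d$ has at most $(C_0sd)^N$ connected components, with $C_0$ an absolute constant
\cite{BPR}. The theorem follows. \qed

\section{Proof of the main theorem}

\subsection{The Euler product}
Let $\gamma$ be a prime orbit. An eigenvalue $>1$ of $P_\gamma$ contributes $-1$ to the sign
of $\det(1-P_\gamma^m)$, and an eigenvalue $<-1$ contributes $-(-1)^m$. The other real
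eigenvalues and the pairs of complex ones contribute $1$. So
$\varepsilon(\gamma^m)=(-1)^{\ind\gamma}\Delta(\gamma)^m$, and
\[
\Log\big(1-\Delta(\gamma)g_\gamma\big)^{(-1)^{\ind\gamma+1}}
=\sum_{m\ge1}\frac{\varepsilon(\gamma^m)}m\{\gamma^m\}.
\]
Summing over $\gamma$ gives $\gL(Z(-v))=\eta(-v)$. Part (1) now follows from Theorems
\ref{t:schutz} and \ref{t:inj}.

\subsection{Tameness}
Fix a Riemannian metric and a base point that is not a zero of $\omega$. Let $\pi:M\to M$ be a
smooth map, homotopic to the identity relative to the base point, that is constant near each
zero. By compactness $|d\pi(v)|\le C\omega(v)$ for some $C$. Join the base point to each
$x\in M$ by a path $\ell_x$ of bounded length, and let $B$ bound the numbers
$|\int_{\ell_x}\omega|$. Put $A=2B+1$.

Cut a closed orbit of degree $\ge A$ into arcs, on each of which the integral of $-\omega$ lies
in $[A,2A]$. Leave a closed orbit of smaller degree as a single closed arc. Close up each arc by
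the paths $\ell_x$ at its ends. The resulting loops have positive degree, and their images under
$\pi$ have bounded length. So their classes lie in a finite set $S$ independent of the orbit.
Each $g_\gamma$ can thus be chosen as a product of elements of $S$, and the product
\eqref{f:euler} then lies in $W_S$. This proves part (2).

\subsection{Realization}
Let $n\ge4$ and $w\in W_S$, with $S$ non-empty. Let $(g_i,g_i')$, $1\le i\le r$, be the list of
all pairs of elements of $S\cup S^2$. By \eqref{f:gu}, every product of at least two elements of
$S$ equals $g_u$ for some non-empty word $u$. The element $Z_0$ of Subsection \ref{su:orbits} has
a representative in $W_S$. Hence so does $[w]Z_0^{-1}$.

Lift the latter representative to a series with constant term $1$ in non-commuting variables
indexed by $S$. Any such series is a convergent product of factors $1-\Delta Y$, with
$\Delta=\pm1$ and $Y$ a non-constant monomial. Indeed, if its non-constant part of lowest order is
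$-\sum n_YY$, divide by $\prod_Y(1-\operatorname{sign}(n_Y)Y)^{|n_Y|}$ and repeat. Therefore
\[
[w]=Z_0\cdot\Big[\prod_j(1-\Delta_jg_{u_j})\Big]\cdot
\prod_{i=1}^N[1-\Delta'_is_i],\qquad s_i\in S,
\]
where each word occurs finitely often among the $u_j$.

Take the flow of Proposition \ref{p:model} for the sequence $(u_j,\Delta_j)$. Multiply it by
$\R^{n-4}$ with the field $-\sum y_i\partial_{y_i}$, and add $d\sum y_i^2$ to the form of Lemma
\ref{l:form}. By Lemma \ref{l:compact}, $K\times\{0\}$ is the largest compact invariant set. The
new multipliers of the closed orbits lie in $(0,1)$.

For each $i\le N$ add a separate component: the suspension flow of the linear map
\[
\operatorname{diag}(2\Delta'_i,\pm\tfrac12,\tfrac12,\dots,\tfrac12)
\]
of $\R^{n-1}$, with the form $\xi(s_i)\,dt$. Choose the sign so that the sign of the determinant
is the value of the orientation character on $s_i$. The largest compact invariant set of this
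component is one closed orbit. We assign to it the class $s_i$, so that its Euler factor is
$1-\Delta'_is_i$.

The resulting manifold is a disjoint union of open regular neighborhoods of finite graphs. Embed
these graphs disjointly in $M$ with the prescribed homotopy classes. A regular neighborhood of a
graph is determined by its orientation character, so the embedding extends to the whole manifold.
Lemma \ref{l:ext} gives a Kupka--Smale gradient $v$ with $Z(-v)=[w]$. By part (1), $\tau(v)=[w]$.
This proves part (3).

\subsection{Low dimensions}
For $n=1$ there is at most one prime closed orbit, and part (4) is clear. Let $n=2$ or $3$. Choose
$g$ of positive degree, and suppose that $\tau(v)$ is the tame element
$\big[\prod_{j\ge1}(1-g^j)^{-2^{j^2}}\big]$. Then
\[
\eta(-v)=\sum_{j,m\ge1}2^{j^2}\{g^{jm}\}/m .
\]
Add to $\omega$ a small closed form vanishing near the zeros, so as to make its class rational and
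non-zero, and rescale. This shows that $v$ is also a gradient of a Morse map $f:M\to S^1$. The
class $\{g\}$ contains a closed orbit, so $e=-f_*(g)>0$. Computing with the degrees given by $f$,
we get $L_{ej}(v)\ge2^{j^2}$ for all $j$. This contradicts Theorem \ref{t:low}, and the proof of
the main theorem is complete. \qed

\subsection{Proof of the Corollary}
Choose $g$ of degree $1$. Substituting $g$ for $t$ in a series from $1+t\Z[[t]]$ gives a tame Witt
vector. The homomorphism $\wh\Lambda\to\Z((t))$ takes the product \eqref{f:euler} to
$\zeta_L(-v)$. So the first assertion follows from parts (1) and (3).

Under the homological hypothesis, both complexes become acyclic over the field $\Q((t))$. Up to
$\pm t^k$, the series $\zeta_L(-v)$ is then the quotient of their torsions. Each of these torsions
is a quotient of products of minors of the boundary matrices. The Laurent series with positive
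radius of convergence form a subfield, which contains the entries of the simplicial boundary
matrices. If it contained all the incidence coefficients, it would contain $\zeta_L(-v)$. It
remains to take $\zeta_L(-v)=\sum_{k\ge0}k!\,t^k$. \qed

\section{Further remarks}

\subsection{About the kernel of the logarithm}
Let $G$ be finitely generated, let $\xi:G\to\Z$ be onto, and let $H=\ker\xi$. Let $W_0$ be the
group of Witt vectors with rational coefficients that vanish in $K_1$ of the rational Novikov ring.
The problem in \cite[\S6.4]{P1} asks for the quotient $\mathfrak W(\Q H,\rho)$ of the closure of
$W_0$ by $W_0$, in particular when $H$ is finite. We have $W_0\subset\ker\Log$ by \cite{P1}, and
the reverse inclusion by Proposition \ref{p:factor}. So $W_0$ is closed and
$\mathfrak W(\Q H,\rho)=0$, even if $H$ is not finitely generated. The secondary invariant of a
flow considered in \cite[\S6.5]{P1} is therefore always trivial.

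The equivalence $\phi$ of \cite{P1} goes in the direction opposite to $\varphi(v)$. Its torsion
lies in $\oW$ and has logarithm $-\eta(-v)$, so by Theorem \ref{t:inj} it equals $Z(-v)^{-1}$.

\subsection{More general gradients}
Sch\"utz's theorem applies to transverse gradients of arbitrary Riemannian metrics. Parts (1) and
(2) hold for these with the same proofs, provided that all closed orbits are non-degenerate. If
degenerate orbits are present, Theorem \ref{t:inj} still shows that the torsion is determined by
the zeta function of \cite{S2}.

\subsection{An element that is not a torsion}
Let $G$ be free abelian on $t$ and $s$, with $\deg t=1$ and $\deg s=0$. Here $W\to\oW$ is an
isomorphism. The support of $1+\sum_{k\ge1}t^ks^{k^2}$ does not lie in a finitely generated
semigroup of elements of positive degree, so this vector is not tame. Thus the approximation in
\cite{S3} cannot be replaced by an equality for all Witt vectors.

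\subsection{Two questions}
Theorem \ref{t:low} does not describe the set of torsions in dimension $3$, and its bound is weaker
than an exponential one.

\smallskip\noindent\underline{Question 1.}
Does $L_k(v)$ grow at most exponentially for every Kupka--Smale gradient on a $3$-manifold?

\smallskip
Our examples use flat functions and non-transverse connections between the two horseshoes.

\smallskip\noindent\underline{Question 2.}
Can $\zeta_L(-v)$ diverge for a real analytic gradient, or for a residual subset of a
$C^\infty$-open set of gradients?

\end{document}
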